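# Josephson-type oscillations and the critical point of self-trapping in spin-orbit coupled Bose-Einstein condensates with nonlinear optical lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the population imbalance of a spin-orbit coupled bright soliton in linear and nonlinear optical lattices, using the full Gross-Pitaevskii equation instead of a Gaussian approximation. For solitons much wider than the Raman wavelength, we obtain the critical point of self-trapping in closed form and prove that the trapping lasts for all time. The nonlinear lattice moves this point through two Bragg resonances and can make self-trapping re-entrant in the Raman frequency. For weak coupling we derive the Josephson equations with their exact coefficients. We also show that the Gaussian prediction of self-trapping at large Raman frequency fails.

## I. INTRODUCTION

Raman lasers can couple the motion of a Bose-Einstein condensate (BEC) to its pseudo-spin [1]. With attractive interactions, such a spin-orbit coupled (SOC) condensate supports bright solitons [2]. These can be manipulated with a linear optical lattice (LOL), or with a nonlinear optical lattice (NOL), which is a periodic modulation of the scattering lengths [3].

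The two spin states form an internal Josephson junction. Their population imbalance either performs Josephson-type (JT) oscillations or becomes self-trapped [4]. Abdullaev et al. studied the JT oscillation of SOC solitons [5]. Sultana and Sekh added both lattices and concluded that the NOL controls the critical point of self-trapping [6]. They later treated helicoidal coupling [7]. Their criterion rests on a Gaussian of fixed width and position, so it has no error estimate and does not show that trapping persists.

Several related results are known. Li, Pitaevskii and Stringari located the transition between the polarized and stripe phases of the uniform gas variationally [8]. Martone et al. found that a resonant LOL depolarizes the gas [9]. A periodic linear coupling between the two band minima gives a momentum-space Josephson junction, proposed by Hou et al. [10] and observed by Mukhopadhyay et al. [11]. Bao and Cai rigorously analysed trapped ground states when either the spin-orbit or the Raman coupling dominates [12].

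Our aim is to find the critical point from the Gross-Pitaevskii equation (GPE) itself. Let $k_s$ be the SOC strength and $\Omega=sk_s^2$ the Raman frequency, with $0<s<1$, and put $k_0=k_s\sqrt{1-s^2}$. Let $\gamma_0,\beta_0$ be the mean interactions, and let $\Gamma_\gamma$ and $k_n$ be the spin-independent amplitude and the wave number of the NOL. For wide solitons in a nonresonant LOL, we prove that an energy barrier protects the imbalance for all time precisely when

$$
K\equiv2(\gamma_0-\beta_0)-(3\gamma_0-\beta_0)s^2>K_c\equiv
\begin{cases}|\Gamma_\gamma|\,s,&k_n=k_0,\\ |\Gamma_\gamma|\,s^2/2,&k_n=2k_0,\\ 0,&\text{otherwise.}\end{cases}\tag{1}
$$

The boundary $K=0$ coincides with the low-density formula of Ref. [8]. To our knowledge, the two NOL resonances, the value of the barrier and the statements for all time are new.

In section II we derive two energy inequalities and a trapping criterion valid for all parameters. In section III we reduce the GPE to its two band minima, with an error bound. In section IV we obtain the JT oscillation and prove Eq. (1). We compare with the Gaussian theory in section V and conclude in section VI.

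## II. GENERAL FORMALISM

We take the model of Ref. [6] with constant $\Omega>0$ and no axial trap,

$$
i\partial_t\chi=(h_0+V-g\rho-d\rho_z\sigma_z)\chi,\qquad h_0=\tfrac12p^2-k_sp\,\sigma_z+\Omega\sigma_x .\tag{2}
$$

Here $p=-i\partial_x$, $\rho=\chi^\dagger\chi$, $\rho_z=\chi^\dagger\sigma_z\chi$ and $V=V_0\cos2k_lx$. The intra- and inter-component attractions

$$\gamma=\gamma_0+\gamma_1\cos2k_nx,\qquad \beta=\beta_0+\beta_1\cos2k_nx$$

enter through $g=(\gamma+\beta)/2$ and $d=(\gamma-\beta)/2$, whose means are $g_0$ and $d_0$. We assume $|\gamma_1|<\gamma_0$ and $|\beta_1|\le\beta_0$, and write $\Gamma_\gamma=\gamma_1+\beta_1$, $\Gamma_\beta=\gamma_1-\beta_1$. Unlabelled norms are $L^2$ norms.

By the standard one-dimensional theory [13], $H^1$ solutions exist for all time. They conserve $N=\int\rho\,dx$ and

$$
\mathcal H=\langle\chi,h_0\chi\rangle+\int\Big[V\rho-\tfrac12(g\rho^2+d\rho_z^2)\Big]dx .\tag{3}
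$$

The population imbalance is $Z=N^{-1}\int\rho_z\,dx$. We call a solution *self-trapped* if $\inf_{t\in\mathbb R}|Z(t)|>0$.

At fixed $N$, let $\mathcal H_{\min}$ be the infimum of $\mathcal H$, and let the *barrier* $\mathcal H_b$ be its infimum over states with $Z=0$. A solution with $\mathcal H<\mathcal H_b$ never reaches $Z=0$, and no larger constant has this property. The *critical point* is the point where the gap $\mathcal H_b-\mathcal H_{\min}$ opens.

All our estimates go through one functional. For a spinor $u=(u_+,u_-)^T$, put $n=u^\dagger u$, $\mathbf m=u^\dagger\boldsymbol\sigma u$ and

$$
\begin{aligned}
E[u]&=\int\Big[\tfrac\kappa2|u'|^2+Un-\mathbf J\cdot\mathbf m-\tfrac12f\Big]dx,\\
f&=Gn^2+a\,m_z^2+c\,n\,m_x+b\,(m_x^2-m_y^2).
\end{aligned}\tag{4}
$$

The coefficients are bounded, $\kappa>0$, $U$ is periodic, $\inf G>0$ and $G\ge a$. The numbers $b,c$ are constants, and $\mathbf J(x)$ has constant length and lies in the $xy$ plane. The substitution $\chi=e^{ik_sx\sigma_z}u$ gives exactly $\mathcal H=E[u]-k_s^2N/2$, with

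$$
\kappa=1,\quad U=V,\quad G=g,\quad a=d,\quad b=c=0,\quad\mathbf J=-\Omega(\cos2k_sx,\ \sin2k_sx,\ 0).\tag{5}
$$

We also need the scalar problem

$$
E_G[v]=\int\Big[\tfrac\kappa2|v'|^2+U|v|^2-\tfrac G2|v|^4\Big]dx,\qquad\mathcal E(G,N)=\inf_{\|v\|^2=N}E_G[v].\tag{6}
$$

As an infimum of affine functions, $\mathcal E/N$ is concave in $N$ and in a constant $G$. It lies strictly below the bottom of the linear spectrum. Indeed, the lowest Bloch function with an envelope of width $L$ costs $O(L^{-2})$ in kinetic energy and gains an interaction energy of order $L^{-1}$. Hence $\mathcal E/N$ is locally Lipschitz and strictly decreasing in both variables. For $U=0$ and constant $G$, the minimizer is the usual soliton, with

$$
Q=\sqrt{\frac N{2\ell}}\,\mathrm{sech}\frac x\ell,\quad\ell=\frac{2\kappa}{GN},\quad\mathcal E=-\frac{G^2N^3}{24\kappa},\quad\bar n\equiv\frac1N\int Q^4dx=\frac{GN^2}{6\kappa}.\tag{7}
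$$

**The barrier.** Put $X=|u_+|$ and $Y=|u_-|$. Since $|m_x|\le2XY$ and $|m_x^2-m_y^2|\le4X^2Y^2$,

$$
f\le(G+a)(X^4+Y^4)+2(G-a+2|b|)X^2Y^2+2|c|XY(X^2+Y^2).
$$

Both $2X^2Y^2$ and $XY(X^2+Y^2)$ are at most $X^4+Y^4$, and $G\ge a$. Thus $f\le2G_b(X^4+Y^4)$, where $G_b=G+|b|+|c|$. It follows that $E[u]\ge\frac12\sum_\pm E_{G_b}[\sqrt2u_\pm]-|\mathbf J|N$. With $\zeta=N^{-1}\int m_z\,dx$, this gives

$$
E[u]\ge\tfrac12\,\mathcal E\big(G_b,(1+\zeta)N\big)+\tfrac12\,\mathcal E\big(G_b,(1-\zeta)N\big)-|\mathbf J|N .\tag{8}
$$

We apply Eq. (8) with the coefficients (5). For an upper bound on the barrier we use $\chi=(v,-v)^T/\sqrt2$ with real $v$. This proves the following.

**Result 1.** *For all parameters,*

$$
\mathcal E(g,N)-\Omega N-\tfrac12k_s^2N\ \le\ \mathcal H_b\ \le\ \mathcal E(g,N)-\Omega N .\tag{9}
$$

*Every solution whose energy is below the left-hand side is self-trapped. At $k_s=0$ the barrier is given exactly, for lattices of any period and depth.*

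For example, the fully polarized state $(e^{ik_sx}v,0)^T$ has energy $E_\gamma[v]-k_s^2N/2$. If $v$ is a ground state of $E_\gamma$, it is self-trapped for every $k_s$ as soon as $\Omega N<\mathcal E(g,N)-\mathcal E(\gamma,N)$.

**Rigidity of the spin.** Let $E_0$ denote $E$ with $\mathbf J=0$ and $a=b=c=0$. Define $\Delta=E_0[u]-\mathcal E(G,N)$, which is nonnegative because $E_0[u]\ge E_G[|u|]$. We show that a small $\Delta$ forces the whole soliton to carry a single spin $\mathbf S=N^{-1}\int\mathbf m\,dx$.

The functional $E_0$ is invariant under constant spin rotations. We may therefore choose components $u_1,u_2$ with $\langle u_1,u_2\rangle=0$ and atom numbers $N_1\ge N_2$. Put $I=\int G|u_1|^2|u_2|^2dx$.

Each function $u_1+e^{i\alpha}u_2$ contains $N$ atoms, and the average of $E_G[u_1+e^{i\alpha}u_2]$ over $\alpha$ equals $E_0[u]-I$. Hence $I\le\Delta$. On the other hand, $E_0[u]=E_G[u_1]+E_G[u_2]-I$. Writing $e(N)=\mathcal E(G,N)/N$, which is decreasing, we obtain

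$$
2\Delta\ge N_1e(N_1)+N_2e(N_2)-Ne(N)\ge N_2\,[e(N/2)-e(N)].
$$

So $N_2\le C\Delta$. If $\mathbf e$ is the spin direction of the first component, then $|\mathbf m-n\mathbf e|=2|u_2|\sqrt n$ and $\mathbf S=(1-2N_2/N)\mathbf e$. Therefore

$$
\|\mathbf m-n\mathbf S\|_{L^1}\le C\sqrt\Delta,\qquad1-|\mathbf S|\le C\Delta .\tag{10}
$$

## III. LINEAR SPECTRUM AND EFFECTIVE ENERGY OF THE COUPLED SYSTEM

We now fix $s=\Omega/k_s^2=\sin\theta\in(0,1)$ and let $k_s\to\infty$, with $N$, $V_0$ and the interaction strengths held fixed. The soliton then extends over many Raman wavelengths. The ratio $k_n/k_s>0$ is fixed. The LOL is either *short*, with $k_l/k_s>0$ fixed, or *long*, with $k_l$ fixed.

Put $\kappa=1-s^2$ and $\delta=k_s^{-1/2}$. The constants below depend on the fixed parameters and on an upper bound for the energy, but not on $k_s$ or $t$.

The bands of $h_0$ are $\omega_\pm=p^2/2\pm R$, where $R=\sqrt{k_s^2p^2+\Omega^2}$. With $\omega_0=-k_s^2(1+s^2)/2$, they satisfy

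$$
\omega_\pm-\omega_0=\frac{(R\pm k_s^2)^2}{2k_s^2}.\tag{11}
$$

We have $R^2-k_s^4=k_s^2(p^2-k_0^2)$ and $R\le k_s|p|+k_s^2$. Hence

$$
\omega_\pm-\omega_0\ge\tfrac\kappa8(|p|-k_0)^2,\qquad\omega_+-\omega_0\ge\tfrac12k_s^2 .\tag{12}
$$

The real lower-band spinor $\eta(p)$ and $\omega_-/k_s^2$ are smooth functions of $p/k_s$. In the two windows $p=\pm k_0+q$, $|q|\le\sqrt{k_s}$, Taylor expansion gives

$$
\omega_--\omega_0=\tfrac\kappa2q^2\,[1+O(\delta)],\qquad\eta=\eta_\pm+O(\delta),
$$

with $\eta_+=(\cos\frac\theta2,-\sin\frac\theta2)^T$ and $\eta_-=(\sin\frac\theta2,-\cos\frac\theta2)^T$.

In this limit we measure energy from $\omega_0N$, and we set $\mathcal T[\chi]=\langle\chi,(h_0-\omega_0)\chi\rangle$. Applying the Cauchy-Schwarz inequality to $\int|\hat\chi|\,dp$ and using Eq. (12) gives $\|\chi\|_\infty^2\le C\sqrt{N\mathcal T}$. Thus $\mathcal H\ge\mathcal T-C\sqrt{\mathcal T}-C$. A bound on the energy therefore bounds $\mathcal T$ and $\|\chi\|_\infty$ at all times.

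Let $\Pi$ be the Fourier projection on $|q|\le\sqrt{k_s}$. We define the envelope $u=\mathcal P\chi$ by

$$
\hat u_\pm(q)=\eta(\pm k_0+q)^T\hat\chi(\pm k_0+q)
$$

on this interval, and by zero outside it. The adjoint $\mathcal P^*$ is an isometry on the range of $\Pi$. The remainder $r=\chi-\mathcal P^*u$ satisfies $\mathcal T[\chi]=\mathcal T[\mathcal P^*u]+\mathcal T[r]$, and Eq. (12) gives $\mathcal T[r]\ge C^{-1}k_s\|r\|^2$. Consequently $u$ is bounded in $H^1$, $\|u\|^2=N-O(\delta^2)$, and

$$
\|\chi-Lu\|=O(\delta),\qquad Lu\equiv u_+e^{ik_0x}\eta_++u_-e^{-ik_0x}\eta_- .\tag{13}
$$

Both $\chi$ and $Lu$ are uniformly bounded functions. Replacing $\chi$ by $Lu$ in the integral in Eq. (3) therefore costs $O(\delta)$. The densities of $Lu$ are

$$
\rho=n+s\,(m_x\cos2k_0x+m_y\sin2k_0x),\qquad\rho_z=\sqrt\kappa\,m_z .\tag{14}
$$

Using $m_x^2+m_y^2=n^2-m_z^2$, we find

$$
\begin{aligned}
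\rho^2={}&n^2+\tfrac{s^2}2(n^2-m_z^2)+2sn\,(m_x\cos2k_0x+m_y\sin2k_0x)\\
&+\tfrac{s^2}2\big[(m_x^2-m_y^2)\cos4k_0x+2m_xm_y\sin4k_0x\big].
\end{aligned}
$$

A product of at most four envelopes has its spectrum in $|q|\le4\sqrt{k_s}$. For large $k_s$, every term with a net carrier of order $k_s$ thus integrates to exactly zero. What remains is the functional (4), with $\mathbf J=(J,0,0)$ and

$$
\begin{gathered}
G=g_0\big(1+\tfrac{s^2}2\big),\qquad a=d_0(1-s^2)-\tfrac12g_0s^2=\tfrac14K,\\
c=\tfrac12s\Gamma_\gamma\ \text{ if }k_n=k_0,\qquad b=\tfrac18s^2\Gamma_\gamma\ \text{ if }k_n=2k_0,\qquad J=-\tfrac12sV_0\ \text{ if }k_l=k_0 .
\end{gathered}\tag{15}
$$

Off their resonances, $c$, $b$ and $J$ vanish. We have $U=V$ for a long LOL and $U=0$ for a short one. The condition $G\ge a$ holds because $\beta_0\ge0$.

We have thus shown that, for every state of bounded energy,

$$
\mathcal H[\chi]=E[u]+\mathcal T[r]+O(\delta)\ge E[u]-O(\delta),\qquad Z=\sqrt\kappa\,\zeta+O(\delta).\tag{16}
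$$

Conversely, let $u$ be bounded in $H^1$ with $\|u\|^2=N$. We define the *dressed state* $\chi_u$ as $\mathcal P^*\Pi u$, rescaled to $N$ atoms. It has $r=0$, and $\|u-\Pi u\|\le\delta\|u'\|$. Hence

$$
\mathcal H[\chi_u]\le E[u]+O(\delta).\tag{17}
$$

The coefficient $J$ is the known lattice-assisted coupling of the two minima [9, 11]. The NOL contributes a density-dependent tunneling $c$ and a pair tunneling $b$. The amplitude $\Gamma_\beta$ drops out, because $\rho_z$ in Eq. (14) has no fringes.

## IV. JOSEPHSON-TYPE OSCILLATION BETWEEN WEAKLY COUPLED STATES

We first let the spin-dependent terms be of order $\epsilon\to0$. There are two settings. In both, $\xi$ is a constant unit spinor.

**(P) Pinned soliton.** We use the exact form (5), with $V$ and $g$ fixed, any $k_s$, and $\Omega,\|d\|_\infty\le\epsilon$. The initial state is $u=\xi Q$, where $Q\ge0$ minimizes $E_g$. We assume that $Q$ is isolated: for some $r_0>0$, every nonnegative minimizing sequence with $\|v-Q\|\le r_0$ converges to $Q$ in $L^2$. This makes precise the assumption of Ref. [6] that the lattice holds the soliton in place.

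**(R) Wide soliton.** We use section III with a short LOL, fixed $s$ and $g_0$, bounded lattice amplitudes, $|a|,|b|,|c|,|J|\le\epsilon$ and $\delta=o(\epsilon)$. The initial state is $\chi_{\xi Q}$, with $Q$ from Eq. (7). No further assumption is needed.

In both settings, conservation of energy gives $E[u(t)]\le E[\xi Q]+o(\epsilon)$. Hence $\Delta(t)=O(\epsilon)$ for all $t$, and Eq. (10) gives $\|\mathbf m-n\mathbf S\|_{L^1}=O(\sqrt\epsilon)$.

We also need the relevant moments of the density to stay fixed. In (P), $E_g[|u|]\le\mathcal E+O(\epsilon)$, and $\||u(t)|-Q\|$ is continuous and initially zero. By isolation it cannot reach any fixed value in $(0,r_0]$ once $\epsilon$ is small. So it is $o(1)$, uniformly in $t$.

In (R), we use $\mathcal E(G\pm\lambda,N)\le E_G[|u|]\mp\frac\lambda2\int n^2dx$ with $\lambda=\sqrt\epsilon$. Together with Eq. (7), this gives $\int n^2dx=N\bar n+O(\sqrt\epsilon)$.

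Substituting these estimates in Eq. (4), we find, uniformly in $t$,

$$
E[u]=\mathcal E+\Delta-\tfrac N2H(\mathbf S)+o(\epsilon),\qquad H=\tfrac\Lambda2S_z^2-AS_x+\tfrac D2(S_x^2-S_y^2).\tag{18}
$$

After a constant rotation about the $z$ axis in (P), the coefficients are

$$
\begin{aligned}
\text{(P)}:&\quad A=\frac{2\Omega}N\Big|\int Q^2e^{2ik_sx}dx\Big|,\quad\Lambda=\frac1N\int(\gamma-\beta)Q^4dx,\quad D=0;\\
\text{(R)}:&\quad A=-2J-c\bar n,\qquad\Lambda=2a\bar n,\qquad D=2b\bar n .
\end{aligned}\tag{19}
$$

For the dynamics, note that spin-independent terms do not change the total spin. The equation $i\partial_tu=\delta E/\delta u^\dagger$ therefore gives

$$
N\dot{\mathbf S}=2\int\mathbf m\times\mathbf B\,dx,\qquad\mathbf B=\mathbf J+\big(\tfrac c2n+bm_x,\ -bm_y,\ am_z\big).\tag{20}
$$

This is exact in (P). In (R) it holds up to $O(\delta)$, as we now check. With the phase $e^{-i\omega_0t}$ removed from $\chi$, the envelope obeys

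$$
i\partial_tu=\hat\omega u+\mathcal PW(\chi),\qquad W(\chi)=(V-g\rho-d\rho_z\sigma_z)\chi ,
$$

where $\hat\omega$ is diagonal with entries $\omega_-(\pm k_0+q)-\omega_0$. These entries differ from the scalar $\kappa q^2/2$ by $O(\delta q^2)$, which contributes $O(\delta)\|u'\|^2$ to $\dot{\mathbf S}$.

The map $W$ is Lipschitz in $L^2$ on uniformly bounded functions. By Eq. (13), $\mathcal PW(\chi)=\Pi L^*W(Lu)+O(\delta)$ in $L^2$. The identity that gave Eq. (15) is exact on the range of $\Pi$. Differentiating it shows that $\Pi L^*W(Lu)$ is $\Pi$ applied to the non-kinetic part of $\delta E/\delta u^\dagger$. Since $\Pi\boldsymbol\sigma u=\boldsymbol\sigma u$, Eq. (20) follows.

Replacing $\mathbf m$ by $n\mathbf S$ in Eq. (20) now gives

$$
\dot{\mathbf S}=\mathbf S\times\nabla H(\mathbf S)+o(\epsilon).\tag{21}
$$

The vector field is Lipschitz with constant $O(\epsilon)$. By Gronwall's inequality, the error term changes $\mathbf S$ by $o(1)$ on $|t|\le\tau/\epsilon$, for any fixed $\tau$.

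For $D=0$, put $S_z=\zeta$ and $S_x+iS_y=\sqrt{1-\zeta^2}\,e^{-i\varphi}$. The limit equation is then the junction model of Ref. [4],

$$
\dot\zeta=-A\sqrt{1-\zeta^2}\sin\varphi,\qquad\dot\varphi=\Lambda\zeta+\frac{A\zeta\cos\varphi}{\sqrt{1-\zeta^2}} .\tag{22}
$$

Its solutions obey $\dot\zeta^2=A^2(1-\zeta^2)-(H-\Lambda\zeta^2/2)^2$. For $|H|<|A|$, the right-hand side is positive at $\zeta=0$ and has one positive simple root in $\zeta^2$. So $\zeta$ oscillates periodically through zero.

For the opposite case we use Eq. (18) and $\Delta\ge0$. They give $H(\mathbf S(t))\ge H_0-o(\epsilon)$ for *all* $t$, where $H_0=H(\mathbf S(0))$. Combining this with $H\le\Lambda\zeta^2/2+|A|$ proves the following.

**Result 2.** *In (P) and (R), let $A/\epsilon$, $\Lambda/\epsilon$ and $D/\epsilon$ be fixed as $\epsilon\to0$. Then $\mathbf S(t)$ follows the solution of $\dot{\mathbf S}=\mathbf S\times\nabla H$ up to $o(1)$ on $|t|\le\tau/\epsilon$. Suppose in addition that $D=0$ and $\Lambda>0$. If $|H_0|<|A|$, then $Z$ oscillates through zero for any prescribed number of periods. If $H_0>|A|$, the solution is self-trapped, with*

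$$
\zeta(t)^2\ge\frac{2(H_0-|A|)}\Lambda-o(1)\quad\text{for all }t.\tag{23}
$$

For $|A|>\Lambda$, small oscillations of Eq. (22) about the lowest state have frequency $\omega_{JT}=\sqrt{|A|(|A|-\Lambda)}$. In (R) with $k_l=k_n=k_0$,

$$
A=s\big(V_0-\tfrac12\Gamma_\gamma\bar n\big).
$$

The NOL alone thus creates a junction, with a coupling proportional to $N^2$. It can also cancel the coupling produced by the LOL.

### A. Self-trapping of JT oscillation

We now return to section III and no longer assume that $a$, $b$ or $c$ is small. Take the LOL to be nonresonant, so that $J=0$. For a unit vector $\mathbf S$, define

$$
F(\mathbf S)=G+aS_z^2+cS_x+b(S_x^2-S_y^2),\qquad F_*=\max_{|\mathbf S|=1}F .
$$

A spinor $\xi$ of spin $\mathbf S$ gives $E[\xi v]=E_{F(\mathbf S)}[v]$.

Equations (8) and (16) imply $\mathcal H_b\ge\mathcal E(G_b,N)-O(\delta)$. At most one of $b$ and $c$ is nonzero, so some $\mathbf S$ on the equator has $F(\mathbf S)=G_b$. Take this spin and a real near-minimizer $v$ of $E_{G_b}$.

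The dressed state $\chi_{\xi v}$ has $Z=0$ exactly. Its momentum distribution is even, while the lower-band polarization $k_sp/R$ is odd. Equation (17) then gives the matching upper bound, and

$$
\mathcal H_b=\mathcal E(G_b,N)+O(\delta).\tag{24}
$$

For the minimum energy we use a pointwise comparison due to Correia [14]. Since $f\le F_*n^2$, we have $E[u]\ge E_{F_*}[|u|]$. Equality holds for $u=\xi v$ with $v\ge0$ and a maximizing spin. Therefore

$$
\mathcal H_{\min}=\mathcal E(F_*,N)+O(\delta).\tag{25}
$$

Because $\mathcal E$ is strictly decreasing in $G$, the gap has a positive limit exactly when $F_*>G_b$. There are two cases.

- For $b=0$, $F_*-G_b=(2a-|c|)^2/4a$ if $2a>|c|$, and it vanishes otherwise.
- For $c=0$, $F_*-G_b=\max(a-|b|,0)$.

So the gap is open exactly when $a>|b|+|c|/2$. By Eq. (15), this is $K>K_c$. The maximizing spins then have $S_z=\pm\sqrt{1-c^2/4a^2}$. For $K<K_c$ they all have $S_z=0$.

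Next consider any solution with $\mathcal H=\mathcal H_{\min}+o(1)$. Write $E[u]-\mathcal E(F_*,N)$ as the sum of $\frac12\int(F_*n^2-f)\,dx$ and the excess $\Delta$ computed with $G=F_*$. Both terms are nonnegative, so both are $o(1)$ at all times. Equation (10) gives

$$[F_*-F(\mathbf S)]\int n^2dx=o(1).$$

The integral is bounded below, since $\mathcal E/N$ lies strictly below the linear spectrum. Hence $\mathbf S(t)$ stays within $o(1)$ of the set of maximizers.

Finally, let the initial state be $\chi_{\xi v}$, where $\xi$ has spin $\mathbf S_0$ with $F(\mathbf S_0)>G_b$, and $v$ minimizes $E_{F(\mathbf S_0)}$ to within $\delta$. By Eqs. (8), (16) and (17),

$$
\tfrac12\sum_\pm\mathcal E\big(G_b,(1\pm\zeta(t))N\big)\le\mathcal E\big(F(\mathbf S_0),N\big)+O(\delta)
$$

at all times. This keeps $\zeta$ away from zero. For $U=0$, the left-hand side equals $(1+3\zeta^2)\,\mathcal E(G_b,N)$ by Eq. (7). We have proved our main result.

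**Result 3.** *In the limit of section III, with $k_l\ne k_0$, the barrier and the minimum energy are given by Eqs. (24) and (25).*

*(i) If $K>K_c$, the gap has a positive limit. For large $k_s$, every dressed soliton with $F(\mathbf S_0)>G_b$ is self-trapped. When $U=0$,*

$$
Z(t)^2\ge\frac{1-s^2}3\left[\frac{F(\mathbf S_0)^2}{G_b^2}-1\right]-O(k_s^{-1/2})\quad\text{for all }t.\tag{26}
$$

*Solutions with $\mathcal H=\mathcal H_{\min}+o(1)$ keep $|Z|=\sqrt{(1-s^2)(1-c^2/4a^2)}+o(1)$ for all $t$.*

*(ii) If $K\le K_c$, the gap is $O(k_s^{-1/2})$. For $K<K_c$, solutions with $\mathcal H=\mathcal H_{\min}+o(1)$ have $\sup_t|Z|=o(1)$.*

For $b=0$, the trapping condition on the initial state reads

$$a\zeta^2+c\sqrt{1-\zeta^2}\cos\varphi>|c|.$$

It has the two-mode form, although $a$ and $c$ need not be small.

For $\gamma_0>\beta_0$, solving $K=K_c$ gives the critical Raman frequency $\Omega_c=s_jk_s^2$. Off resonance, at $k_n=k_0$ and at $k_n=2k_0$, respectively,

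$$
\begin{gathered}
s_0^2=\frac{2(\gamma_0-\beta_0)}{3\gamma_0-\beta_0},\qquad
s_1=\frac{\sqrt{\Gamma_\gamma^2+8(\gamma_0-\beta_0)(3\gamma_0-\beta_0)}-|\Gamma_\gamma|}{2(3\gamma_0-\beta_0)},\\
s_2^2=\frac{4(\gamma_0-\beta_0)}{2(3\gamma_0-\beta_0)+|\Gamma_\gamma|}.
\end{gathered}\tag{27}
$$

These values do not depend on $N$, on $\Gamma_\beta$, or on the depth of a long LOL. The interactions $\gamma_0=2.5$, $\beta_0=2.25$, $\Gamma_\gamma=1.26$ of Ref. [6] give $s_0\approx0.31$, $s_1\approx0.21$ and $s_2\approx0.29$.

Since $k_0$ depends on $\Omega$, the trapping can be re-entrant. Fix $k_n=k_s\sqrt{1-s_r^2}$ with $s_1<s_r<s_0$. The gap is open for each $s<s_r$, closed at $s=s_r$, open again for $s_r<s<s_0$, and closed for $s>s_0$.

The resonance need not be met exactly. If $k_n=k_0+\nu$ with bounded $\nu$, then $m_x$ in the term $c\,n\,m_x$ becomes $m_x\cos2\nu x-m_y\sin2\nu x$. The pointwise bounds on $f$ are unchanged. The comparison states acquire phases $e^{\pm i\nu x}$, which cost $\kappa\nu^2N/2$. Equations (24) and (25) therefore hold with error $O(\delta+\nu^2)$.

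## V. COMPARISON WITH THE VARIATIONAL PREDICTION

Inserting a Gaussian of width $w$ in case (P) of Eq. (19) returns the coefficients of Ref. [6], including $A=2\Omega e^{-k_s^2w^2}$. Result 2 thus justifies that theory for a pinned soliton at weak coupling, once the true profile is used.

For wide solitons the two theories differ. The Gaussian threshold grows like $e^{k_s^2w^2}$, and the NOL enters it through $\Gamma_\beta$. The true threshold (27) grows like $k_s^2$, and the NOL enters it through $\Gamma_\gamma$.

It remains to examine $\Omega>k_s^2$, the range considered in Ref. [6]. Let $\mathbf e(p)$ be the spin direction of $\hat\chi(p)$. Since $1+e_x\ge e_z^2/2$, the expectation of $h_0+\Omega$ at momentum $p$ is at least

$$\tfrac12p^2-k_spe_z+\tfrac12\Omega e_z^2 .$$

This is bounded below both by $\frac12(\Omega-k_s^2)e_z^2$ and by $\frac12(1-k_s^2/\Omega)p^2$. We average the two bounds. We apply the Cauchy-Schwarz inequality to the first, and Eq. (7) to the second together with the interaction energy. With $\gamma_*=\max(\|\gamma\|_\infty,\|\beta\|_\infty)$, every solution satisfies, at all times,

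$$
Z(t)^2\le\frac4{\Omega-k_s^2}\left[\frac{\mathcal H}N+\Omega+|V_0|+\frac{\gamma_*^2N^2}{12(1-k_s^2/\Omega)}\right].\tag{28}
$$

Here $\mathcal H$ is the unshifted energy (3). At fixed $s>1$, a solution with bounded $\mathcal H+\Omega N$ therefore has $Z=O(1/k_s)$.

The Gaussian initial states of Ref. [6] can have higher energy, and we treat them directly. Equation (2) gives the exact relation

$$
\ddot Z+4\Omega^2Z=2\Omega\mathcal R,\qquad N\mathcal R=-2k_s\langle\chi,p\sigma_x\chi\rangle-\int(\gamma-\beta)\rho_z\,\chi^\dagger\sigma_x\chi\,dx .
$$

Solving it over half a Rabi period, we get

$$
\big|Z(\pi/2\Omega)+Z(0)\big|\le\Omega^{-1}\sup_{0\le t\le\pi/2\Omega}|\mathcal R| .\tag{29}
$$

The quantity $\mathcal R$ is controlled by the $H^1$ norm of $\chi$. The flow $e^{-ih_0t}$ is unitary on $H^1$, and $H^1$ is an algebra. So this norm stays bounded on a time interval independent of $\Omega$. For Gaussians with wave numbers $\pm k_s$, the bound is uniform in $w\ge1$.

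Hence $Z(\pi/2\Omega)=-Z(0)+O(1/\Omega)$, uniformly in the width, and a given nonzero imbalance reverses at large $\Omega$. For $\gamma_0>\beta_0$, the Gaussian criterion predicts trapping at every $\Omega$ once $w$ exceeds a critical width. That prediction fails in the GPE.

## VI. CONCLUSION

We have determined how optical lattices control the self-trapping of a wide SOC soliton in the full GPE. The critical point is given by Eq. (1), the barrier by Eq. (24), and the trapped imbalance obeys Eq. (26) for all time. The NOL acts by Bragg coupling of the two band minima. At weak coupling, the same energy method gives the JT oscillation and separates oscillating from permanently trapped initial states.

Equation (1) is asymptotic in the ratio of the soliton width to the Raman wavelength, whereas Eqs. (9), (28) and (29) hold at finite parameters. It concerns trapping protected by energy and does not exclude trapped states above the barrier. The oscillation is established for any fixed number of periods, and case (P) assumes an isolated ground state. The critical point for a strong resonant LOL and the effect of a time-dependent Raman frequency are not determined here.
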